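\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Real zeros of random orthogonal polynomials]{A short proof of the
$n/\sqrt3$ law for real zeros of random orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Lubinsky, Pritsker and Xie that Gaussian
linear combinations of orthonormal polynomials of degree at most $n$ have
$n/\sqrt3+o(n)$ real zeros on average. No result on universality, on asymptotics
of Christoffel functions, or on equidistribution of zeros is assumed. The sine
kernel is obtained from the three-term recurrence and Liouville's theorem.
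Fatou's lemma then gives lower bounds for the real and for the nonreal zeros, and
the two bounds add up to the degree. The argument needs only a density that is
positive almost everywhere on the supporting intervals, and it also yields the
local versions of the theorem.
\end{abstract}

\maketitle

\section{Background}

The expected number of real zeros of a Gaussian polynomial is usually found from
an integral formula that goes back to Kac \cite{Ka}. He used it to show that
$\sum_{j=0}^n c_jx^j$, with independent standard Gaussian coefficients, has
$(2/\pi+o(1))\log n$ real zeros on average. Edelman and Kostlan \cite{EK} gave a
geometric account of the formula for general bases. Shepp and Vanderbei \cite{SV}
found its counterpart for the nonreal zeros, and Macdonald \cite{Ma} obtained
densities of nonreal zeros by computing the expected logarithm of the modulus of
the polynomial.

We need both kinds of zeros, and the last approach treats them together. For a
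random polynomial of degree $n$, let $N_n(E)$ count its zeros in $E\subset\C$.
We write $z=x+iy$, and for $H\subset\R$ we put
\[
H^*=\{x+iy:\ x\in H,\ y\ne0\}.
\]

\begin{proposition}\label{prop}
Let $n\ge1$, let $p_0,\dots,p_n$ be real polynomials with $\deg p_j=j$, and let
$P_n=\sum_{j=0}^nc_jp_j$, where the $c_j$ are independent with distribution
$\mathcal N(0,\sigma^2)$, $\sigma>0$. Set
\[
A(z)=\sum_{j=0}^n|p_j(z)|^2,\qquad B(z)=\sum_{j=0}^np_j(z)^2,\qquad
U_n=\frac12\log\Big(A+\sqrt{A^2-|B|^2}\Big).
\]
Then the measure $\E[N_n(\cdot)]$ equals $\frac1{2\pi}\Delta U_n$ in the sense of
distributions. The restriction of $U_n$ to $y\ge0$ is smooth, and for every Borel
set $H\subset\R$,
\begin{align}
\E[N_n(H)]&=\int_H\rho_n(x)\,dx, &
\rho_n(x)&=\frac1\pi\,\partial_yU_n(x+i0),\label{real}\\
\E[N_n(H^*)]&=\int_H\rho_n^*(x)\,dx, &
\rho_n^*(x)&=\frac1\pi\int_0^\infty\Delta U_n(x+iy)\,dy.\label{nonreal}
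\end{align}
All the integrands are nonnegative.
\end{proposition}

Equation \eqref{real} is Kac's formula in another notation. The proposition is
known in substance, and the proof included in Section 3 follows the calculation
in \cite[Section 2]{Ma}.

\section{Random orthogonal polynomials}

From now on, $\mu$ is a finite positive Borel measure whose support
$K\subset\R$ is compact and infinite, $\mu'$ is the density of its absolutely
continuous part, and $p_j(x)=\gamma_jx^j+\cdots$, $\gamma_j>0$, are its
orthonormal polynomials. Intervals are assumed to have positive length. We study
\begin{equation}\label{P}
P_n(x)=\sum_{j=0}^nc_jp_j(x),
\end{equation}
with independent $\mathcal N(0,\sigma^2)$ coefficients. In terms of the
reproducing kernel
\[
K_n(z,\zeta)=\sum_{j=0}^np_j(z)p_j(\zeta),
\]
the functions in Proposition \ref{prop} are $A(z)=K_n(z,\bar z)$ and
$B(z)=K_n(z,z)$.

The asymptotic value $n/\sqrt3$ was found by Das \cite{Da} for Legendre
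polynomials, and by Das and Bhatt \cite{DB} for Jacobi polynomials. Lubinsky,
Pritsker and Xie \cite{LPX} proved it for a general class of weights. Their
proof rests on three substantial results: Lubinsky's universality theorem
\cite{Lu}, Totik's asymptotics for Christoffel functions \cite{To}, and
Pritsker's equidistribution theorem for the zeros of $P_n$ \cite{Pr}. Eichinger,
Luki\'c and Simanek \cite{ELS} later obtained a pointwise form of the first of
these from de Branges' theory of canonical systems. The extension to
non-Gaussian coefficients by Do, Nguyen and Vu \cite{DNV} takes the Gaussian
theorem as an input. We prove the following statement without using any of
these results.

\begin{theorem}\label{main}
Suppose that $K$ is a finite union of compact intervals and that $\mu'>0$ a.e.\
on $K$. Then the polynomials \eqref{P} satisfy
\[
\lim_{n\to\infty}\frac1n\E[N_n(\R)]=\frac1{\sqrt3}.
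\]
\end{theorem}

This contains Theorem 2.1 of \cite{LPX}. There it is also assumed that $\mu$ is
absolutely continuous, and that $\mu'$ is bounded above and away from zero
outside closed sets of arbitrarily small measure.

Theorem \ref{main} follows from a pair of local lower bounds. For a compact set
$L\subset\R$ of positive logarithmic capacity $\operatorname{cap}(L)$, let
$\nu_L$ be its equilibrium measure, that is, the probability measure on $L$ of
least logarithmic energy; see \cite{Ra}.

\begin{theorem}\label{lower}
If $\mu'>0$ a.e.\ on a compact interval $I$, then
\[
\liminf_{n\to\infty}\frac1n\E[N_n(I)]\ge\frac1{\sqrt3}\,\nu_K(I),\qquad
\liminf_{n\to\infty}\frac1n\E[N_n(I^*)]\ge\Big(1-\frac1{\sqrt3}\Big)\nu_K(I).
\]
\end{theorem}

The first bound is Theorem 2.3(a) of \cite{LPX}. The second one replaces all
upper estimates, because the two constants add up to $1$ and $P_n$ has only $n$
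zeros. Thus the endpoints of $K$, and the places where the weight is small or
large, need no separate treatment.

The remaining results of \cite{LPX} can be recovered in the same way, although
Theorem \ref{main} does not depend on them. A compact set is called regular if
its complement is regular for the Dirichlet problem. The measure $\mu$ is STU
(Stahl--Totik--Ullman) regular if $\gamma_n^{1/n}\to1/\operatorname{cap}(K)$.

\begin{theorem}\label{upper}
Let $\mu'>0$ a.e.\ on a compact interval $I$. Let $L$ be a regular compact set
with $I\subset L\subset K$, such that $\mu|_L$ is an STU regular measure with
support $L$. Then
\begin{equation}\label{up}
\limsup_{n\to\infty}\frac1n\E[N_n(I)]\le\frac1{\sqrt3}\,\nu_L(I).
\end{equation}
In particular, if $K$ is regular and $\mu$ is STU regular, then
$\frac1n\E[N_n(I)]\to\nu_K(I)/\sqrt3$.
\end{theorem}

These are Theorems 2.3(b) and 2.2 of \cite{LPX}, without their hypothesis that
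$\mu$ is absolutely continuous with $C^{-1}\le\mu'\le C$ near $I$.

Several ideas in the proofs come from earlier work. The limit in Lemma
\ref{kernel} is a case of the results of \cite{ELS}. Variation of parameters at
a real point, with an exponential bound and a normal family argument, is used by
Avila, Last and Simon \cite{ALS} and in \cite{ELS}. Comparison with the Weyl
solution is familiar from subordinacy theory \cite{JL}. Inequality \eqref{tau},
applied to the Green function, amounts to the bound for Christoffel functions of
M\'at\'e, Nevai and Totik \cite{MNT} and Totik \cite{To}. Simon \cite{Si1}
combined that one-sided bound with information on total mass to obtain limits.
We have not found three steps in the literature: the identification of the limit
by Liouville's theorem, the derivation of \eqref{tau} from the same estimate that
gives compactness, and the use of nonreal zeros for the upper bound.

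\section{Proofs}

Multiplying $\mu$ or $\sigma$ by a positive constant does not affect the zeros.
We therefore take $\sigma=1$ and $\mu(\R)=1$.

\begin{proof}[Proof of Proposition \ref{prop}]
For fixed $z$, the value $P_n(z)$ is a centered Gaussian vector in the plane.
After a rotation, it is distributed as $r(a\cos\theta+ib\sin\theta)$, where
$a\ge b\ge0$ and $(r,\theta)$ are the polar coordinates of a standard Gaussian
vector. Computing $\E[|P_n(z)|^2]$ and $|\E[P_n(z)^2]|$ gives $a^2+b^2=A>0$ and
$a^2-b^2=|B|$, so that $\log(a+b)=U_n(z)$. Since
\[
|a\cos\theta+ib\sin\theta|=\Big|\frac{a+b}2+\frac{a-b}2e^{-2i\theta}\Big|,
\]
Jensen's formula yields $\E[\log|P_n(z)|]=U_n(z)+\E[\log(r/2)]$. The inequality
$|\log t|\le t^2-\log t$ then shows that $\E[|\log|P_n(z)||]$ is locally bounded.
The counting measure of the zeros is $\frac1{2\pi}\Delta\log|P_n|$, so Fubini's
theorem gives $\E[N_n(\cdot)]=\frac1{2\pi}\Delta U_n$.

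By Lagrange's identity,
\begin{equation}\label{D}
A^2-|B|^2=4\sum_{j<k}\Big(\im\big(p_j(z)\overline{p_k(z)}\big)\Big)^2=y^2D(z),
\end{equation}
where $D$ is a polynomial in $x$ and $y$. The term $j=0$, $k=1$ shows that $D>0$
everywhere. Hence $U_n=\frac12\log(A+|y|\sqrt D)$ is smooth on each closed
half-plane, and it is even in $y$. By Green's formula, the distributional
Laplacian of such a function is its pointwise Laplacian off $\R$ plus the
measure $2\,\partial_yU_n(x+i0)\,dx$ on $\R$. This gives \eqref{real} and
\eqref{nonreal}. Both parts are nonnegative because $\E[N_n(\cdot)]$ is a
positive measure.
\end{proof}

We next introduce the Cauchy transform
\[
m(z)=\int\frac{d\mu(t)}{t-z},\qquad \im z>0.
\]
By the classical theorem of Fatou on boundary values, at almost every $x\in\R$
the function $m$ has a finite nontangential limit with imaginary part
$\pi\mu'(x)$; see \cite[Section 2.3]{Si2}. So the following lemma applies at
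almost every point where $\mu'>0$.

\begin{lemma}\label{kernel}
Suppose that $m$ has a finite nontangential limit $m_0$ at $x\in\R$, with
$\beta=\im m_0>0$. Then there are positive numbers $\tau_n\to\infty$ such that
\begin{equation}\label{growth}
\beta\,(\im z)\,K_n(z,\bar z)\le e^{2\tau_n|z-x|},\qquad \im z>0,
\end{equation}
and, locally uniformly for $(s,t)\in\C^2$,
\begin{equation}\label{sine}
k_n(s,t):=\frac\beta{\tau_n}K_n\Big(x+\frac s{\tau_n},x+\frac t{\tau_n}\Big)
\longrightarrow\frac{\sin(s-t)}{s-t}.
\end{equation}
\end{lemma}

\begin{proof}
In this proof $x$ is fixed and $z$ ranges over $\C$. The sequence $p_j(z)$
solves the three-term recurrence
\[
zf_j=a_jf_{j+1}+b_jf_j+a_{j-1}f_{j-1},\qquad j\ge0,
\]
with $p_{-1}=0$ and $p_0=1$. Here the $b_j$ are real, $a_{-1}=1$, and the $a_j$
are positive and bounded because $K$ is compact. A second solution is
\[
q_{-1}=-1,\qquad q_j(z)=\int\frac{p_j(t)-p_j(z)}{t-z}\,d\mu(t),\quad j\ge0.
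\]
Let $W_n(f,g)=a_n(f_{n+1}g_n-f_ng_{n+1})$. If $f$ and $g$ solve the recurrence at
$z$ and $\zeta$ respectively, then
\begin{equation}\label{W}
W_n(f,g)=W_{n-1}(f,g)+(z-\zeta)f_ng_n,\qquad n\ge0.
\end{equation}
Define
\[
u_j(z)=\frac{q_j(z)+m_0p_j(z)}{\sqrt{2\beta}},\qquad v_j=u_j(x),\qquad
\tau_n=\sum_{j=0}^n|v_j|^2.
\]
By \eqref{W}, $W_n(v,\bar v)=W_{-1}(v,\bar v)=-i$. Hence
$1\le a_n(|v_n|^2+|v_{n+1}|^2)$, and $\tau_n\to\infty$.

\smallskip
\emph{Step 1: the growth estimate.}
Consider the polynomials $F_n(z)=iW_n(u(z),\bar v)$ and $G_n(z)=iW_n(u(z),v)$.
Since $W_n(v,\bar v)=-i$, we have
\begin{equation}\label{coord}
u_j(z)=F_n(z)v_j-G_n(z)\bar v_j,\qquad j=n,\,n+1.
\end{equation}
Also $F_{-1}=1$ and $G_{-1}=0$, because $u_{-1}$ and $u_0$ do not depend on $z$.
By \eqref{W} and \eqref{coord},
\begin{equation}\label{step}
\binom{F_n}{G_n}=\binom{F_{n-1}}{G_{n-1}}+i(z-x)u_n(z)\binom{\bar v_n}{v_n}
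=(\mathrm{Id}+T_n)\binom{F_{n-1}}{G_{n-1}},
\end{equation}
where $T_n=i(z-x)\binom{\bar v_n}{v_n}(v_n,\,-\bar v_n)$. This matrix has square
zero and norm $2r$, with $r=|z-x||v_n|^2$. So $\mathrm{Id}+T_n$ is unitarily
equivalent to $\left(\begin{smallmatrix}1&2r\\0&1\end{smallmatrix}\right)$, whose
norm is $r+\sqrt{1+r^2}\le e^r$. Iterating \eqref{step}, we obtain
\begin{equation}\label{FG}
|F_n(z)|,\,|G_n(z)|\le e^{\tau_n|z-x|},\qquad
F_n(x)=1,\quad G_n(x)=0,\quad F_n'(x)=i\tau_n.
\end{equation}

Write $f^\#(z)=\overline{f(\bar z)}$ and $\Phi_n=F_n+G_n^\#$. Then \eqref{coord}
gives
\[
i\sqrt{2\beta}\,p_j=u_j-u_j^\#=\Phi_nv_j-\Phi_n^\#\bar v_j,\qquad j=n,\,n+1.
\]
We insert this into the identity $(z-\zeta)K_n(z,\zeta)=W_n(p(z),p(\zeta))$,
which follows from \eqref{W}, and find that
\begin{equation}\label{CD}
\beta K_n(z,\zeta)
=\frac{\Phi_n(z)\Phi_n^\#(\zeta)-\Phi_n^\#(z)\Phi_n(\zeta)}{2i(z-\zeta)}.
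\end{equation}
In particular, $4\beta(\im z)K_n(z,\bar z)=|\Phi_n(\bar z)|^2-|\Phi_n(z)|^2$, and
\eqref{growth} follows from \eqref{FG}.

\smallskip
\emph{Step 2: comparison of $F_n$ and $G_n$.}
Evaluating $iW_n(u(z),\overline{u(z)})$ once by \eqref{coord} and once by
\eqref{W} gives
\begin{equation}\label{energy}
|F_n(z)|^2-|G_n(z)|^2=1-2\,(\im z)\sum_{j=0}^n|u_j(z)|^2.
\end{equation}
Let $\im z>0$. The numbers $q_j(z)+m(z)p_j(z)=\int p_j(t)(t-z)^{-1}d\mu(t)$ are
the Fourier coefficients of $(t-z)^{-1}$, whose squared norm in $L^2(\mu)$ is
$\im m(z)/\im z$. Bessel's inequality, the triangle inequality and
\eqref{growth} therefore give
\begin{equation}\label{bessel}
\Big(2\,(\im z)\sum_{j=0}^n|u_j(z)|^2\Big)^{1/2}
\le\Big(\frac{\im m(z)}\beta\Big)^{1/2}
+\frac{|m(z)-m_0|}\beta\,e^{\tau_n|z-x|}.
\end{equation}
If $z=x+s/\tau_n$ with $s$ fixed and $\im s>0$, the right side tends to $1$.

\smallskip
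\emph{Step 3: the limit.}
By \eqref{FG}, the pairs $\big(F_n(x+s/\tau_n),G_n(x+s/\tau_n)\big)$ form a
normal family of entire functions of $s$. Any subsequential limit $(F,G)$
satisfies
\[
|F(s)|\le e^{|s|},\qquad F(0)=1,\quad G(0)=0,\quad F'(0)=i.
\]
We have $|G|\le|F|$ for $\im s\le0$ by \eqref{energy}, and for $\im s>0$ by
\eqref{energy} and \eqref{bessel}. Thus $G/F$ extends to a bounded entire
function that vanishes at $0$. By Liouville's theorem, $G\equiv0$.

Now \eqref{energy} gives $|F|=1$ on $\R$, so $FF^\#\equiv1$ and $F$ has no zeros.
An entire function of exponential type without zeros has the form $e^{cs+d}$,
and hence $F(s)=e^{is}$. As the limit does not depend on the subsequence,
$\Phi_n(x+s/\tau_n)\to e^{is}$ locally uniformly. By \eqref{CD}, the limit
\eqref{sine} holds uniformly on each torus $|s|=R$, $|t|=2R$. The maximum
principle extends it to $|s|\le R$, $|t|\le2R$.
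\end{proof}

The two parts of Lemma \ref{kernel} convert exponential growth of the kernel off
the real line into lower bounds for the densities in Proposition \ref{prop}. Put
\[
h_n(z)=\frac1{2n}\log K_n(z,\bar z).
\]

\begin{lemma}\label{density}
Let $x$ be as in Lemma \ref{kernel}. Suppose that $\liminf_{n\to\infty}h_n\ge h$
pointwise in the upper half-plane, and that $h(x+iy)/(\pi y)\to\omega$ as
$y\downarrow0$. Then
\[
\liminf_{n\to\infty}\frac{\rho_n(x)}n\ge\frac\omega{\sqrt3},\qquad
\liminf_{n\to\infty}\frac{\rho_n^*(x)}n\ge\Big(1-\frac1{\sqrt3}\Big)\omega.
\]
The same holds if $n$ is restricted to a subsequence throughout.
\end{lemma}

\begin{proof}
Taking $z=x+iy$ in \eqref{growth} gives $h(x+iy)\le y\liminf\tau_n/n$ for every
$y>0$. Letting $y\downarrow0$, we obtain
\begin{equation}\label{tau}
\liminf_{n\to\infty}\frac{\tau_n}{\pi n}\ge\omega.
\end{equation}

Write $s=\xi+i\eta$. By \eqref{sine}, the functions $A_n(s)=k_n(s,\bar s)$ and
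$B_n(s)=k_n(s,s)$ converge locally uniformly, with all derivatives, to
$S(\eta)=\sinh(2\eta)/(2\eta)$ and $1$ respectively. By \eqref{D} and Taylor's
formula,
\[
D_n(s):=\frac{A_n^2-|B_n|^2}{\eta^2}
=\int_0^1(1-r)\big[\partial_\eta^2(A_n^2-|B_n|^2)\big](\xi+ir\eta)\,dr.
\]
So $D_n$ converges in the same sense to $(S^2-1)/\eta^2$, which is positive
everywhere and equals $4/3$ at $\eta=0$. It follows that on $\eta\ge0$ the
functions
\[
V_n(s):=U_n\Big(x+\frac s{\tau_n}\Big)+\frac12\log\frac\beta{\tau_n}
=\frac12\log\big(A_n+\eta\sqrt{D_n}\big)
\]
converge, with all derivatives, to $V(\eta)=\frac12\log\big(S+\sqrt{S^2-1}\big)$.
From $V'=S'/(2\sqrt{S^2-1})$ we see that $V'(0+)=1/\sqrt3$ and $V'(\infty)=1$.
Hence
\[
\frac{\pi\rho_n(x)}{\tau_n}=\partial_\eta V_n(0)\longrightarrow\frac1{\sqrt3}.
\]
Since $\Delta V_n\ge0$, Fatou's lemma gives
\[
\liminf_{n\to\infty}\frac{\pi\rho_n^*(x)}{\tau_n}
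=\liminf_{n\to\infty}\int_0^\infty\Delta V_n(i\eta)\,d\eta
\ge\int_0^\infty V''(\eta)\,d\eta=1-\frac1{\sqrt3}.
\]
Combining these two relations with \eqref{tau} proves the lemma.
\end{proof}

We recall some textbook facts. Let $L\subset\R$ be a compact set containing an
interval $I$. Its Green function
\[
g_L(z)=\int\log|z-t|\,d\nu_L(t)-\log\operatorname{cap}(L)
\]
is nonnegative and tends to $0$ at every point of $I$, and the measure
$\nu_L=\frac1{2\pi}\Delta g_L$ has no atoms \cite[Chapters 3 and 4]{Ra}. By
Schwarz reflection, $g_L$ is smooth up to the interior of $I$ from either side.
Green's formula, used as in the proof of Proposition \ref{prop}, gives
\begin{equation}\label{refl}
\nu_L(I)=\int_I\,\lim_{y\downarrow0}\frac{g_L(x+iy)}{\pi y}\,dx.
\end{equation}
Bernstein's lemma states that $|Q(z)|\le\|Q\|_Le^{ng_L(z)}$ if $\deg Q\le n$,
where $\|\cdot\|_L$ is the supremum norm. It is asymptotically sharp: the Fekete
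polynomials $Q_n$ of $L$, of degree $n$, satisfy
\begin{equation}\label{fekete}
\lim_{n\to\infty}\frac1n\log\frac{|Q_n(z)|}{\|Q_n\|_L}=g_L(z),\qquad z\notin L;
\end{equation}
see \cite[Theorems 5.5.2 and 5.5.7]{Ra}. Finally, by the Cauchy--Schwarz
inequality,
\begin{equation}\label{extremal}
K_n(z,\bar z)=\max\big\{|Q(z)|^2:\ \deg Q\le n,\ \|Q\|_{L^2(\mu)}\le1\big\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{lower}]
The hypothesis implies that $I\subset K$. Since $\|Q\|_{L^2(\mu)}\le\|Q\|_K$,
relations \eqref{extremal} and \eqref{fekete} give
\begin{equation}\label{green}
\liminf_{n\to\infty}h_n(z)\ge g_K(z),\qquad z\notin\R.
\end{equation}
Thus Lemma \ref{density} applies with $h=g_K$ at almost every $x\in I$. Integrate
its two inequalities over $I$, using Fatou's lemma, \eqref{real},
\eqref{nonreal} and \eqref{refl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
For a measure with regular support $L$, STU regularity is equivalent to the bound
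$\|Q\|_L\le e^{o(n)}\|Q\|_{L^2(\mu|_L)}$, uniformly over $\deg Q\le n$
\cite[Theorem 3.2.3]{ST}. Together with Bernstein's lemma and \eqref{extremal},
this gives
\[
0\le h_n\le g_L+o(1)\quad\text{uniformly in }\C.
\]
By \eqref{W}, we have
$|y|K_{n-1}(z,\bar z)\le a_{n-1}|p_n(z)|\,K_{n-1}(z,\bar z)^{1/2}$, and so
\[
|p_n(z)|^2\le K_n(z,\bar z)\le(1+a_{n-1}^2/y^2)\,|p_n(z)|^2,\qquad y\ne0.
\]
Hence on compact subsets of $\C\setminus\R$, the function $h_n$ differs by
$O(1/n)$ from the harmonic function $\frac1n\log|p_n|$. We may therefore restrict
$n$ to a subsequence that realizes the upper limit in \eqref{up}, and along which
$h_n$ converges in $\C\setminus\R$ to a harmonic function $h$. This function is
even in $y$, and $g_K\le h\le g_L$ by \eqref{green}.

Since $0\le U_n/n-h_n\le1/n$, dominated convergence gives $U_n/n\to h$ in
$L^1_{\rm loc}(\C)$. By Proposition \ref{prop}, the probability measures
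$\lambda_n=\frac1n\E[N_n(\cdot)]$ converge vaguely to
$\lambda=\frac1{2\pi}\Delta h$, which is carried by $\R$. As $h$ is locally
bounded and equals $\log|z|+O(1)$ near infinity, Jensen's formula shows that
$\lambda$ has no atoms and has mass $1$. So the convergence is weak, and for the
closed strip $I\cup I^*$ we obtain
\[
\limsup_{n}\big(\lambda_n(I)+\lambda_n(I^*)\big)\le\lambda(I).
\]
Because $0\le h\le g_L$, the reflection argument for \eqref{refl} also applies to
$h$, and yields
\[
\lambda(I)=\int_I\,\lim_{y\downarrow0}\frac{h(x+iy)}{\pi y}\,dx\le\nu_L(I).
\]
Lemma \ref{density} and Fatou's lemma now give
$\liminf_n\lambda_n(I^*)\ge(1-1/\sqrt3)\lambda(I)$. Subtracting, we find that
$\limsup_n\lambda_n(I)\le\lambda(I)/\sqrt3\le\nu_L(I)/\sqrt3$, which is
\eqref{up}. For the last assertion, take $L=K$ and use Theorem \ref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
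Sum the bounds of Theorem \ref{lower} over the component intervals of $K$. Since
$\nu_K(K)=1$ and $P_n$ has $n$ zeros almost surely,
\[
\frac1{\sqrt3}-o(1)\le\frac1n\E[N_n(K)]\le\frac1n\E[N_n(\R)]
\le1-\frac1n\E[N_n(K^*)]\le\frac1{\sqrt3}+o(1).\qedhere
\]
\end{proof}

\end{document}
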